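\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Om}{\Omega}
\newcommand{\Lou}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Td}{\widetilde T}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Brunn--Minkowski inequality for the Gaussian torsional rigidity]
{The Brunn--Minkowski inequality for the Gaussian torsional rigidity:
its failure in high dimensions and the sharp order of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T(\Omega)$ be the Gaussian torsional rigidity of $\Omega\subset\R^n$,
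the Gaussian integral of the solution of $-\Delta u+x\cdot\nabla u=1$ with
zero boundary values. We prove that the infimum of
$T(\frac12\Omega_0+\frac12\Omega_1)/\min\{T(\Omega_0),T(\Omega_1)\}$ over
bounded convex domains is $n^{-1/6}$, up to powers of $\log n$. The upper
bound comes from smooth, centrally symmetric domains. Thus in high dimensions
$T$ satisfies no Brunn--Minkowski inequality, whatever the exponent, and no
inequality of Ehrhard type. We find the sharp power of $n$ for every weight in
the Minkowski combination, and a dimension-free form of the lower bound. In
contrast, Urysohn's inequality for $T$ holds in every dimension. The examples
are sublevel sets of a random convex function, and the matching lower bound
follows from Gaussian localization and a coupling of three Brownian motions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We equip $\R^n$ with the Gaussian probability measure
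$d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}\,dx$ and with the Ornstein--Uhlenbeck
operator $\Lou u=\Delta u-x\cdot\nabla u$, which is symmetric in
$L^2(\gamma)$. The Gaussian torsional rigidity of a bounded open set $\Om$ is
\[
T(\Om)=\int_\Om u\,d\gamma,\qquad\text{where}\quad
-\Lou u=1\ \text{ in }\Om,\quad u=0\ \text{ on }\partial\Om .
\]
A \emph{convex domain} is a nonempty, bounded, open, convex set. Given two of
them and $0<s<1$, we write $\Om_s=(1-s)\Om_0+s\Om_1$.

In Euclidean space, the square root of the torsion function of a convex domain
is concave \cite{ML71,Ken85}, and Borell \cite{Bor85} proved that the
$(n+2)$-th root of the torsional rigidity is concave under Minkowski addition
(see also \cite{Col05}). In Gauss space, inequalities of Brunn--Minkowski type
are known for the measure \cite{Ehr83,EM21} and for the first Dirichlet
eigenvalue \cite{CFLS24}. Cordero-Erausquin and Eskenazis
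\cite[Question~18]{CE25} asked for a weighted version of Borell's theorem on
symmetric convex sets. Mar\'in Sola and Salerno \cite{MSS26} found
counterexamples to the concavity of $T^{1/(n+2)}$ and of $\log T$, and
conjectured an inequality in the opposite direction. Nguyen and Stancu
\cite{NS26a} disproved that conjecture for every positive exponent. In
\cite{NS26b} they showed that $u$ is concave on centered ellipses but not on
all symmetric convex domains.

These results leave open whether $T$ satisfies any Brunn--Minkowski inequality
at all. The counterexamples to concavity are concentric balls, along which $T$
is monotone, so they say nothing about the weakest form of such an inequality,
\begin{equation}\label{eq:qc}
T(\Om_s)\ge\min\{T(\Om_0),T(\Om_1)\}.
\end{equation}
For the Euclidean torsional rigidity, \eqref{eq:qc} is equivalent to Borell's
theorem, by homogeneity. We prove that \eqref{eq:qc} is false in high
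dimensions, and we determine by how much. Set
\[
\omega(s)=\frac{s(1-s)}{1+\min\{s,1-s\}},\qquad\text{so that}\quad
\omega(\tfrac12)=\tfrac16 .
\]

\begin{theorem}\label{thm:failure}
Let $0<s<1$. There is $C=C(s)$ such that, for all sufficiently large $n$, there
exist convex domains $\Om_0,\Om_1\subset\R^n$, symmetric about the origin and
with $C^\infty$ boundaries of positive curvature, for which
\[
T(\Om_s)\le C(\log n)^{C}\,n^{-\omega(s)}\min\{T(\Om_0),T(\Om_1)\}.
\]
\end{theorem}

In particular, for large $n$ there is no strictly increasing function $f$ such
that $f\circ T$ is concave under Minkowski addition of symmetric convex
domains. This excludes every exponent, positive or negative, and every analogue
of Ehrhard's inequality.

The examples come from a random convex function $G$ which, evaluated along the
Ornstein--Uhlenbeck process, behaves like a one-dimensional Gaussian process
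running at speed $\sqrt n$. It is a variant of Nazarov's random polytope
\cite{Naz03}, in which we add up the violations of the constraints instead of
forbidding them. The torsional rigidity of $\{G<z\}$ is roughly
$n^{-1/2}e^{z|z|/2}$ for $|z|\le\sqrt{\log n}$. The function $z|z|$ is not
concave, and for $s=\frac12$ the levels $-\frac13\sqrt{\log n}$ and
$\sqrt{\log n}$ violate log-concavity by the factor $n^{-1/6}$. Products with
balls of dimension $\log^2n$ then make the two rigidities comparable and retain
this factor.

Our main positive result is that no pair of convex domains does worse.

\begin{theorem}\label{thm:lower}
Let $0<s<1$. There are $c,C>0$, depending only on $s$, such that the following
hold for every $n\ge1$ and all convex domains $\Om_0,\Om_1\subset\R^n$.
\begin{enumerate}
\item[(a)] $T(\Om_s)\ge c\,(\log 3n)^{-C}\,n^{-\omega(s)}
\min\{T(\Om_0),T(\Om_1)\}$.
\item[(b)] For $0<\rho\le1$, with $B_\rho$ the centered ball of radius $\rho$,
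\[
T(\Om_s+B_\rho)\ge c\,\bigl(\log(3/\rho)\bigr)^{-C}\rho^{4\omega(s)}
\min\{T(\Om_0),T(\Om_1)\}.
\]
\end{enumerate}
If $\gamma(\Om_0),\gamma(\Om_1)\le\frac12$, both statements hold with
$T(\Om_0)^{1-s}T(\Om_1)^s$ in place of the minimum.
\end{theorem}

The exponent in (a) is sharp by Theorem~\ref{thm:failure}. So is the exponent
in the dimension-free statement (b), because we prove
Theorem~\ref{thm:failure} with $\Om_s+B_\rho$ in place of $\Om_s$, for $\rho$
of order $n^{-1/4}/\log n$. We do not determine the optimal powers of the
logarithms, or the least dimension in which \eqref{eq:qc} fails.

The proof of Theorem~\ref{thm:lower} uses no concavity of $u$. We write $T$ as
the time integral of the heat content, which is log-concave in the domain at
each fixed time. The difficulty is that $T(\Om_0)$ and $T(\Om_1)$ may come from
very different times. We decompose $\gamma$ into Gaussians of a suitably chosen
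small variance, as in stochastic localization \cite{Eld13}. For each of them we
steer a Brownian motion into the short-lived domain, and a second one, which is
likely to end in the long-lived domain, absorbs the opposite drift
(Proposition~\ref{prop:coupling}). Couplings by drifts go back to Borell
\cite{Bor00} (see also \cite{Leh13,vH18}), and the moment bound for ours is
related to Maurey's property $(\tau)$ \cite{Mau91}. What is needed here in
addition is control of the Dirichlet energy. The power of $n$ enters through
Lemma~\ref{lem:margin}, an analogue for Dirichlet test functions of Ball's
bound $Cn^{1/4}$ for the Gaussian perimeter of convex sets \cite{Bal93}.

Urysohn's inequality is usually deduced from \eqref{eq:qc}. For $T$ it holds
although \eqref{eq:qc} does not. This answers a question raised in
\cite[\S4]{NS26a}, and the symmetry assumed there is not needed.

\begin{theorem}\label{thm:urysohn}
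Let $n\ge2$. If a convex domain $\Om\subset\R^n$ has mean width $2R$, then
$T(\Om)\le T(B_R)$, with equality only for $\Om=B_R$.
\end{theorem}

Notation and basic facts are gathered in Section~\ref{sec:prelim}.
Theorem~\ref{thm:failure} is proved in Section~\ref{sec:failure} and
Theorem~\ref{thm:urysohn} in Section~\ref{sec:balls}. The proof of
Theorem~\ref{thm:lower} occupies Section~\ref{sec:coupling}, which contains the
local estimate, and Section~\ref{sec:scale}, which selects the scale at which
to apply it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letters $c,C$ denote positive constants that depend at most on $s$ and may
change from line to line. Integrals over $\R^n$ are taken against $\gamma$
unless another measure is shown, and $\|\cdot\|$ is the $L^2$ norm. Functions
in $H^1_0(\Om)$ are extended by zero. Let $\gamma_v$ be the centered Gaussian
measure with covariance $vI$, and let $H_vf(y)=\int f(y+z)\,d\gamma_v(z)$. Then
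$\int H_vf\,d\gamma_w=\int f\,d\gamma_{v+w}$, and the Gaussian Poincar\'e
inequality \cite{BGL14} reads
\begin{equation}\label{eq:poincare}
H_v(\psi^2)-(H_v\psi)^2\le v\,H_v(|\nabla\psi|^2).
\end{equation}
We use freely that marginals of log-concave functions are log-concave, and that
$\gamma_v((1-s)A_0+sA_1)\ge\gamma_v(A_0)^{1-s}\gamma_v(A_1)^s$ for
$\sigma$-compact sets $A_0,A_1$ \cite{Pre73,BL76}.

\subsection{The damped torsional rigidity}
Let $\lambda(\Om)$ be the first Dirichlet eigenvalue of $-\Lou$. With suprema
over nonzero $\psi\in H^1_0(\Om)$, we have and define, respectively,
\[
T(\Om)=\sup\frac{(\int\psi)^2}{\|\nabla\psi\|^2},\qquad
\Td(\Om)=\sup\frac{(\int\psi)^2}{\|\nabla\psi\|^2+\|\psi\|^2}.
\]
Both increase with $\Om$. If $\tilde u\in H^1_0(\Om)$ solves
$(1-\Lou)\tilde u=1$, then
$\Td(\Om)=\int\tilde u=\|\nabla\tilde u\|^2+\|\tilde u\|^2$.

\begin{lemma}\label{lem:damped}
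For every convex domain, $\Td\le T\le1/\lambda$ and $\lambda\ge1-\gamma(\Om)$.
If $\lambda\ge\frac12$, then $T\le3\Td$. If $\lambda\le\frac12$, then
$T\ge1/(2\lambda)$ and $\Td\ge\frac13$.
\end{lemma}

\begin{proof}
The definitions give $\Td\le T\le1/\lambda$ and $T\le(1+1/\lambda)\Td$. Let
$\phi$ be a first eigenfunction with $\|\phi\|=1$. The Poincar\'e and
Cauchy--Schwarz inequalities give $1-\lambda\le(\int\phi)^2\le\gamma(\Om)$. For
the last assertion, use $\phi$ as a test function.
\end{proof}

\subsection{Heat content and Minkowski addition}
Let $U$ be the diffusion generated by $\Lou$. The survival probability and the
heat content of a convex domain are
\[
S_t(x)=\Prb_x(U_r\in\Om\text{ for all }r\le t),\qquad Q_\Om(t)=\int S_t .
\]
Thus $S_t$ is the Dirichlet semigroup of $\Om$ applied to $1$. By the spectral
theorem, $Q_\Om$ is positive, decreasing and convex,
$Q_\Om(t)\le\gamma(\Om)e^{-\lambda(\Om)t}$, and
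\begin{equation}\label{eq:spectral}
T=\int_0^\infty Q_\Om\,dt,\quad \Td=\int_0^\infty e^{-t}Q_\Om\,dt,\quad
\|S_{t/2}\|^2=Q_\Om(t),\quad\|\nabla S_{t/2}\|^2=-Q_\Om'(t).
\end{equation}

\begin{lemma}\label{lem:heat}
Let $\Om,\Om_0,\Om_1$ be convex domains.
\begin{enumerate}
\item[(a)] $S_t$ is log-concave,
$Q_{\Om_s}(t)\ge Q_{\Om_0}(t)^{1-s}Q_{\Om_1}(t)^s$, and
$\lambda(\Om_s)\le(1-s)\lambda(\Om_0)+s\lambda(\Om_1)$.
\item[(b)] If $\phi\in H^1_0(\Om)$ is nonzero and $0\le\phi\le1$, then
$Q_\Om(t)\ge\|\phi\|^2\exp(-t\|\nabla\phi\|^2/\|\phi\|^2)$.
\item[(c)] Let $1\le\kappa\le3$, and let $t$ maximize $r^\kappa Q_\Om(r)$ over
an interval $0<r\le b$. Then $\psi=S_{t/2}$ and $m=Q_\Om(t)$ satisfy
\begin{equation}\label{eq:profile}
\psi\in H^1_0(\Om),\quad0\le\psi\le1,\quad\|\psi\|^2=m,\quad
\int\psi\le8m,\quad\|\nabla\psi\|^2\le\frac{16m}t .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
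Part (a) is the argument of Brascamp and Lieb \cite{BL76}, and its last
inequality is proved in \cite{CFLS24}. Write $U_r=e^{-r}x+V_r$, where $V$ is a
Gaussian process that does not depend on $x$. The pairs $(x,V)$ in
$\R^n\times C([0,t];\R^n)$ whose path stays in $\Om$ form an open convex set.
The set attached to $\Om_s$ contains the Minkowski combination of those
attached to $\Om_0$ and $\Om_1$. Gaussian measures on separable Banach spaces
are log-concave \cite{Bor74}. Applying this to the law of $V$, and to its
product with $\gamma$, gives the first two claims. The third follows from
$\lambda(\Om)=-\lim_{t\to\infty}t^{-1}\log Q_\Om(t)$.

For (b), the Dirichlet semigroup preserves order, so
$Q_\Om(t)\ge\int\phi\,e^{t\Lou}\phi$. Now apply Jensen's inequality to the
spectral measure of $\phi$. For (c), maximality gives
$\int\psi=Q_\Om(t/2)\le8m$, and convexity gives
$-Q'_\Om(t)\le2Q_\Om(t/2)/t$.
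\end{proof}

\section{Failure in high dimensions}\label{sec:failure}

We prove Theorem~\ref{thm:failure} in three steps. We describe the one-point
and two-point laws of a random convex function (Lemma~\ref{lem:law}), estimate
$\Td$ on three of its sublevel sets (Lemma~\ref{lem:levels}), and pass to
products with balls (Lemma~\ref{lem:product}).

In this section $n$ is large, and
\[
L=\log n,\qquad\mu=\lceil L^4\rceil,\qquad R^2=\frac{\sqrt n}{\mu},\qquad
\beta=\frac{L^2}{R^2},\qquad
\Sigma=\bigl\{x\in\R^n:\bigl||x|^2-n\bigr|\le L\sqrt n\bigr\}.
\]
We write $A\lesssim B$ for $A\le CL^CB$. A quantity is \emph{negligible} if it
is $O(n^{-j})$ for every $j$, uniformly in the points involved. For instance,
$\gamma(\Sigma^c)\le2e^{-cL^2}$ is negligible.

Let $\Pi$ be a Poisson point process on $\R^n$ with intensity
$\mu\sqrt{\pi/2}\,Re^{R^2/2}\gamma_{1/n}$, and put
\[
G(x)=\frac1{\sqrt{2\mu}}\Bigl(\sum_{g\in\Pi}R\,(|g\cdot x|-R)_+-\mu\Bigr).
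\]
This function is even and convex. Its value at $x$ depends only on the points
of $\Pi$ in $A_x=\{g:|g\cdot x|\ge R\}$. Let $N(x)$ be the number of these
points, and let $\mathcal G$ be the event that $|g|\le2$ for all $g\in\Pi$.

\begin{lemma}\label{lem:law}
Let $x,x'\in\Sigma$.
\begin{enumerate}
\item[(a)] For $0\le z\le2\sqrt L$ and either sign,
$cL^{-1/2}e^{-z^2/2}\le\Prb(\pm G(x)\ge z)\le Ce^{-z^2/2}$.
\item[(b)] $\Prb(\mathcal G^c)$ and $\E[N(x)^2;N(x)>6\mu]$ are negligible. On
$\mathcal G$, every subgradient of $G$ at $x$ has length at most
$2n^{1/4}N(x)/\mu$.
\item[(c)] Suppose that $|x\pm x'|^2\ge4n\beta$ for both signs. If $I,I'$ are
$\{0,1\}$-valued functions of $\Pi\cap A_x$ and $\Pi\cap A_{x'}$, respectively,
then $\operatorname{Cov}(I,I')$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varsigma^2=|x|^2/n$. The nonzero terms of the sum defining $G(x)$
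form a Poisson process on $(0,\infty)$ with intensity
\[
\nu(dy)=\frac\mu\varsigma\exp\Bigl(\frac{R^2}2-\frac{R^2}{2\varsigma^2}
-\frac y{\varsigma^2}-\frac{y^2}{2R^2\varsigma^2}\Bigr)\,dy .
\]
Since $R^2|1-\varsigma^{-2}|=O(L^{-3})$, we have
$\int y^j\,d\nu=j!\,\mu\,(1+O(L^{-3}))$ for $j=0,1,2$, and
$\int e^{y/2}\,d\nu\le C\mu$. Hence
\[
\Theta(z):=\log\E e^{zG(x)}
=\int\bigl(e^{zy/\sqrt{2\mu}}-1\bigr)\,d\nu(y)-z\sqrt{\mu/2}
\]
satisfies $\Theta'(0)=O(L^{-1})$, $\Theta''(0)=1+O(L^{-3})$, and
$\Theta'''(z)=O(L^{-2})$ for $|z|\le2\sqrt L$. In this range, therefore,
\[
\Theta(z)=\tfrac12z^2+O(1),\qquad\Theta'(z)=z+O(L^{-1}),\qquad
\Theta''(z)=1+o(1).
\]
The upper bound follows from Chernoff's inequality. Under the law tilted by
$e^{zG(x)}$, the sum is again compound Poisson. It is then a sum of $\mu$
independent, identically distributed variables, with variance bounded below and
third moment bounded above. By the Berry--Esseen theorem, the tilted
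probability of $z\le G(x)\le z+L^{-1/2}$ is at least
$cL^{-1/2}-C\mu^{-1/2}\ge cL^{-1/2}$. The original probability is thus at least
$cL^{-1/2}\exp(\Theta(z)-z^2-zL^{-1/2})\ge cL^{-1/2}e^{-z^2/2}$. Tilting by
$e^{-zG(x)}$ treats the other sign.

(b) The total intensity of $\Pi$ is at most $e^{\sqrt n}$, and
$\gamma_{1/n}(|g|>2)\le e^{-cn}$. The variable $N(x)$ is Poisson with mean at
most $2\mu$, so $\E[N^2;N>6\mu]\le Ce^{-5\mu}\E e^N\le Ce^{-\mu}$. On
$\mathcal G$, a subgradient has length at most $2RN(x)/\sqrt{2\mu}$, and
$R\sqrt\mu=n^{1/4}$.

(c) By the parallelogram law,
$|x\pm x'|^2\le4n+4L\sqrt n-4n\beta\le4n(1-\beta/2)$. If
$g\in A_x\cap A_{x'}$, then $|g\cdot(x\pm x')|\ge2R$ for one of the signs. The
expected number of points of $\Pi$ in $A_x\cap A_{x'}$ is therefore at most
\[
C\mu Re^{R^2/2}\exp\Bigl(-\frac{R^2}{2(1-\beta/2)}\Bigr)\le C\mu Re^{-L^2/4},
\]
which is negligible. Deleting these points makes $I$ and $I'$ independent, and
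changes them only with negligible probability.
\end{proof}

We shall apply (c) to standard Gaussian vectors $x,x'$ with cross-covariance
$e^{-t}I$, where $8\beta\le t\le\infty$. Then $x\pm x'$ has covariance
$2(1\pm e^{-t})I$. Hence, outside an event of probability $2e^{-cn}$,
\begin{equation}\label{eq:separated}
|x\pm x'|^2\ge n(1-e^{-t})\ge4n\beta\qquad\text{for both signs}.
\end{equation}
Now set
\[
K_z=\{x:|x|<2\sqrt n,\ G(x)<z\},\qquad\sigma=\frac s{2-s},\qquad
\alpha=\sqrt L,\qquad a=\sigma\alpha,\qquad\rho=\frac{n^{-1/4}}L .
\]
Since $G(0)=-\sqrt{\mu/2}<-a$, the sets $K_{-a},K_a,K_\alpha$ are symmetric
convex domains. As $-(1-s)a+s\alpha=a$, the convexity of $G$ gives
\begin{equation}\label{eq:inclusion}
(1-s)K_{-a}+sK_\alpha\subset K_a .
\end{equation}

\begin{lemma}\label{lem:levels}
With positive probability,
\[
\Td(K_\alpha)\gtrsim1,\qquad\Td(K_{-a})\gtrsim n^{-(1+\sigma^2)/2},\qquad
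\Td(K_a+B_\rho)\lesssim n^{-(1-\sigma^2)/2}.
\]
\end{lemma}

\begin{proof}
\emph{Lower bounds.} Let $\Sigma'=\{||x|^2-n|\le\frac12L\sqrt n\}$, whose
complement has negligible measure. Choose $0\le\zeta\le1$ with $\zeta=1$ on
$\Sigma'$, $\zeta=0$ outside $\Sigma$, and $|\nabla\zeta|\le1$. For
$z\in\{\alpha,-a\}$, let
\[
\psi_z=\zeta\min\{1,\sqrt L\,(z-G)_+\}\in H^1_0(K_z),\qquad
V_z=\gamma\bigl(\Sigma'\cap\{G\le z-L^{-1/2}\}\bigr)\le\int\psi_z .
\]
By Lemma~\ref{lem:law}(a), $\E V_\alpha\ge\frac12$ and
$\E V_{-a}\gtrsim n^{-\sigma^2/2}$. By Lemma~\ref{lem:law}(c) and
\eqref{eq:separated} with $t=\infty$, the variance of $V_z$ is negligible. So
$V_z\ge\frac12\E V_z$ with probability tending to $1$.

On $\mathcal G$, almost everywhere,
\[
|\nabla\psi_z|^2\le2\cdot\one_{\Sigma\setminus\Sigma'}
+8L\sqrt n\,(N/\mu)^2\,\one_\Sigma\,\one_{\{z-L^{-1/2}<G<z\}} .
\]
For $x\in\Sigma$, the event $z-L^{-1/2}<G(x)<z$ has probability at most
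$Ce^{-z^2/2}$. Also $\|\psi_\alpha\|^2\le1=\sqrt n\,e^{-\alpha^2/2}$ and
$\E\|\psi_{-a}\|^2\le Ce^{-a^2/2}$. With Lemma~\ref{lem:law}(b), this gives
\[
\E\bigl[\one_{\mathcal G}(\|\nabla\psi_z\|^2+\|\psi_z\|^2)\bigr]
\le CL\sqrt n\,e^{-z^2/2}.
\]
By Markov's inequality, each of the two lower bounds holds with probability at
least $\frac45$.

\emph{Upper bound.} For $x\in\Sigma$, let $I(x)$ be the indicator of the event
that $G(x)\ge a+L^{-1/2}$ and $N(x)\le6\mu$, and let $p(x)=\E I(x)$. By
Lemma~\ref{lem:law}, $p_*:=\inf_\Sigma p\gtrsim n^{-\sigma^2/2}$. Suppose that
$\mathcal G$ holds and $I(x)=1$. By convexity,
$G\ge G(x)-12n^{1/4}\rho\ge a$ on $x+B_\rho$, so $x\notin K_a+B_\rho$. Hence on
$\mathcal G$ the function $\xi=\one_\Sigma\,(1-I/p)$ satisfies
$\xi+\one_{\Sigma^c}=1$ on $K_a+B_\rho$.

Let $\|f\|_{-1}^2=\int f\,(1-\Lou)^{-1}f$, with $\Lou$ acting on all of $\R^n$.
For $\psi\in H^1_0(K_a+B_\rho)$,
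\[
\Bigl|\int\psi\Bigr|=\Bigl|\int\psi\,(\xi+\one_{\Sigma^c})\Bigr|
\le\bigl(\|\xi\|_{-1}+\gamma(\Sigma^c)^{1/2}\bigr)
\bigl(\|\nabla\psi\|^2+\|\psi\|^2\bigr)^{1/2}.
\]
So $\Td(K_a+B_\rho)\le2\|\xi\|_{-1}^2+2\gamma(\Sigma^c)$ on $\mathcal G$. If
$U$ is a stationary Ornstein--Uhlenbeck process independent of $\Pi$, then
\[
\E\|\xi\|_{-1}^2=\int_0^\infty e^{-t}\,\E[\xi(U_0)\xi(U_t)]\,dt .
\]
For fixed $x$, the variable $\xi(x)$ has mean zero and variance at most
$1/p_*$. Thus the expectation under the integral is at most $1/p_*$ for every
$t$. For $t\ge8\beta$ it is negligible, by Lemma~\ref{lem:law}(c) and
\eqref{eq:separated}. Therefore
$\E\|\xi\|_{-1}^2\le C\beta/p_*\lesssim n^{-(1-\sigma^2)/2}$, and the upper
bound also holds with probability at least $\frac45$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $K\subset\R^n$ be a convex domain, and let $B=B_r\subset\R^d$ with
$\frac12\le r\le2$ and $d$ large. Then
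\[
c\,d^{-2}\gamma(B)\,\Td(K)\le T(K\times B)\le2\gamma(B)\,\Td(K).
\]
\end{lemma}

\begin{proof}
Since $\gamma(B)\le\frac12$, Lemma~\ref{lem:damped} gives
$\lambda(B)\ge\frac12$. As $Q_{K\times B}=Q_KQ_B$,
\[
T(K\times B)\le\gamma(B)\int_0^\infty e^{-t/2}Q_K(t)\,dt
=2\gamma(B)\int_0^\infty e^{-t}Q_K(2t)\,dt\le2\gamma(B)\Td(K).
\]
The function $\phi(y)=(1-|y|/r)_+$ has $\int\phi\ge e^{-2}\gamma(B)/(d+1)$,
$\|\phi\|^2\le\gamma(B)$ and $\|\nabla\phi\|^2\le4\gamma(B)$. The lower bound
follows from the test functions $\psi(x)\phi(y)$ with $\psi\in H^1_0(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
Exchanging the two domains, we may assume $s\ge\frac12$, so that
$\omega(s)=s(1-s)/(2-s)$. Every large dimension can be written as $n+d$ with
$L^2\le d\le2L^2$. Fix a realization of $\Pi$ as in Lemma~\ref{lem:levels}, let
$h=(1+\sigma^2)L/(2d)$, and define in $\R^n\times\R^d$
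\[
\Om_0=K_{-a}\times B_1,\qquad\Om_1=K_\alpha\times B_{e^{-h}} .
\]
Let $b$ be the Gaussian measure of $B_1\subset\R^d$. For $r\le2$, the measure
of $B_r\subset\R^d$ lies between $e^{-2}br^d$ and $e^2br^d$. Since
$e^{-hd}=n^{-(1+\sigma^2)/2}$, Lemmas~\ref{lem:levels} and~\ref{lem:product}
give
\[
\min\{T(\Om_0),T(\Om_1)\}\gtrsim b\,n^{-(1+\sigma^2)/2}.
\]
By \eqref{eq:inclusion}, $\Om_s+B_\rho\subset(K_a+B_\rho)\times B_r$ with
$r=1-s+se^{-h}+\rho$. We have $1-s+se^{-h}\le e^{-sh+h^2}$, $dh^2\le1$ and
$d\rho\le1$, so $r^d\le Ce^{-shd}$. Hence
\[
T(\Om_s+B_\rho)\lesssim b\,n^{-s(1+\sigma^2)/2-(1-\sigma^2)/2}.
\]
The quotient of the two bounds is $n$ to the power
$\frac12\bigl((2-s)\sigma^2-s\bigr)=-\omega(s)$.

Finally, choose symmetric convex domains $\Om_i'$ with smooth, positively
curved boundaries and $\Om_i\subset\Om_i'\subset\Om_i+B_{\rho/2}$
\cite[\S3.4]{Sch14}, \cite{Sch84}. By the monotonicity of $T$,
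\[
T(\Om_s'+B_{\rho/2})\lesssim n^{-\omega(s)}\min\{T(\Om_0'),T(\Om_1')\}.
\]
This proves the theorem, and also the sharpness of the exponent in
Theorem~\ref{thm:lower}(b).
\end{proof}

\section{Balls}\label{sec:balls}

All rotations of a domain have the same heat content at every time, so the
mismatch of times exploited above cannot occur among them. We use rotation
means, as was done for the eigenvalue in \cite{CFLS24}, but at each fixed time.

\begin{proof}[Proof of Theorem~\ref{thm:urysohn}]
By Hadwiger's theorem \cite[\S3.3]{Sch14}, for every $\varepsilon>0$ some
finite Minkowski average $\Om'$ of rotations of $\Om$ about the origin lies in
$B_{R+\varepsilon}$. Repeated use of Lemma~\ref{lem:heat}(a) gives
$Q_\Om\le Q_{\Om'}\le Q_{B_{R+\varepsilon}}$. A path that reaches
$\partial B_R$ almost surely leaves $\overline{B_R}$ at once, so letting
$\varepsilon\to0$ gives $Q_\Om(t)\le Q_{B_R}(t)$ for all $t>0$. Integrating, we
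get $T(\Om)\le T(B_R)$, and letting $t\to0$, we get
$\gamma(\Om)\le\gamma(B_R)$.

If $T(\Om)=T(B_R)$, then $Q_\Om\equiv Q_{B_R}$ and $\gamma(\Om)=\gamma(B_R)$.
Let $O$ be a rotation. The domain $\frac12(\Om+O\Om)$ also has mean width $2R$,
so its measure is at most $\gamma(\Om)$. Thus equality holds in the
Pr\'ekopa--Leindler inequality for $\one_\Om e^{-|x|^2/2}$ and
$\one_{O\Om}e^{-|x|^2/2}$. By \cite{Dub77}, one of these functions is almost
everywhere a multiple of a translate of the other. The Gaussian factors force
the translation to be zero. Hence $O\Om=\Om$ for every $O$, and $\Om=B_R$.
\end{proof}

\section{Localization and the coupling estimate}\label{sec:coupling}

Nothing in this section depends on the dimension. We bound $\Td$ from below by
an average of rescaled copies of itself (Lemma~\ref{lem:local}), and we show
that Brownian functionals can serve as test functions (Lemma~\ref{lem:glue}).
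We then construct such a functional for a Minkowski combination
(Proposition~\ref{prop:coupling}). From now on,
\begin{equation}\label{eq:theta}
\theta=\frac{s^2}{2-s},\qquad\text{so that}\quad
1-\theta=\frac{(1-s)(2+s)}{2-s},\qquad
s-\theta=\frac{2s(1-s)}{2-s}\le2\omega(s).
\end{equation}

\subsection{Localization}
For $0<v<1$, let $p_y(x)=v^{-n/2}\exp\bigl(|x|^2/2-|x-y|^2/(2v)\bigr)$. This is
the density, with respect to $\gamma$, of the Gaussian measure with mean $y$
and covariance $vI$. For fixed $x$, the measure $p_y(x)\,d\gamma_{1-v}(y)$ is
the Gaussian probability measure with mean $(1-v)x$ and covariance $v(1-v)I$.
Since $\nabla\log p_y(x)=(y-(1-v)x)/v$, we have for every $e\in\R^n$
\begin{equation}\label{eq:score}
\int e\cdot\nabla p_y(x)\,d\gamma_{1-v}(y)=0,\qquad
\int\frac{(e\cdot\nabla p_y(x))^2}{p_y(x)}\,d\gamma_{1-v}(y)
=\frac{1-v}v|e|^2 .
\end{equation}

\begin{lemma}[Localization]\label{lem:local}
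For every convex domain $\Om$ and $0<v<1$,
\[
\Td(\Om)\ge\frac v2\int\Td\Bigl(\frac{\Om-y}{\sqrt v}\Bigr)\,d\gamma_{1-v}(y).
\]
\end{lemma}

\begin{proof}
The integrand is the supremum of
$(\int\psi p_y)^2/\int(v|\nabla\psi|^2+\psi^2)p_y$ over $\psi\in H^1_0(\Om)$.
Testing the equation $(1-\Lou)\tilde u=1$ with $\psi p_y$ gives
\[
\int\psi p_y=\int\bigl(\nabla\tilde u\cdot\nabla\psi
+(\tilde u+\nabla\tilde u\cdot\nabla\log p_y)\psi\bigr)p_y .
\]
By the Cauchy--Schwarz inequality, the supremum is at most
\[
\int\bigl(v^{-1}|\nabla\tilde u|^2
+(\tilde u+\nabla\tilde u\cdot\nabla\log p_y)^2\bigr)p_y .
\]
By \eqref{eq:score}, the $\gamma_{1-v}$-integral of this expression is
$\frac{2-v}v\|\nabla\tilde u\|^2+\|\tilde u\|^2\le\frac2v\Td(\Om)$.
\end{proof}

\subsection{Brownian functionals as test functions}

\begin{lemma}\label{lem:glue}
Let $(W_t)_{0\le t\le1}$ be a standard Brownian motion in $\R^n$ for a
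filtration $(\F_t)$ with $\F_0$ trivial. Let $\Om$ be a convex domain, and let
$0\le\Psi\le1$ be a random variable that vanishes almost surely on
$\{W_1\notin\Om\}$. Suppose that $\E\Psi\ge\frac12$ and
\[
\bigl\|\Psi-\E[\Psi\mid\F_{1-v}]\bigr\|^2\le v\qquad\text{for }0<v\le1 .
\]
Then $\Td(\Om+B_\rho)\ge c/\log^2(3+1/\rho)$ for every $\rho>0$.
\end{lemma}

\begin{proof}
Let $D$ be bounded and $\F_{1-v}$-measurable. Then $f(x)=\E[D\mid W_1=x]$ is
given by $f(x)=\E[D\,p_{W_{1-v}}(x)]$. By \eqref{eq:score} and the
Cauchy--Schwarz inequality,
$|\nabla f(x)|^2\le v^{-1}\E[D^2p_{W_{1-v}}(x)]$. Hence
\begin{equation}\label{eq:smoothing}
\|\nabla f\|^2\le v^{-1}\|D\|^2 .
\end{equation}

Let $\Psi_j=\E[\Psi\mid\F_{1-2^{-j}}]$, let $N\ge1$ be the least integer with
$2^{-N}\le\rho^2$, and let $g(x)=\E[\Psi_N\mid W_1=x]$. Here $\Psi_0$ is
constant and $\|\Psi_j-\Psi_{j-1}\|^2\le\|\Psi-\Psi_{j-1}\|^2\le2^{1-j}$.
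Applying \eqref{eq:smoothing} to each increment gives
$\|\nabla g\|\le\sqrt2\,N$. Since $\Psi$ vanishes on $\{W_1\notin\Om\}$,
\[
\|g\one_{\Om^c}\|\le\|\Psi_N-\Psi\|\le\rho,\qquad
\int_\Om g\ge\E[\Psi\Psi_N]=\E\Psi_N^2\ge\tfrac14 .
\]
The function $\psi=g\,(1-\dist(\cdot,\Om)/\rho)_+$ lies in
$H^1_0(\Om+B_\rho)$, and it satisfies $0\le\psi\le1$, $\int\psi\ge\frac14$ and
$\|\nabla\psi\|\le\sqrt2\,N+1$.
\end{proof}

\subsection{The coupling}

\begin{proposition}[Coupling estimate]\label{prop:coupling}
There is $c_0=c_0(s)\in(0,1)$ with the following property. Let $\Om_0,\Om_1$ be
convex domains, and let $\psi_i\in H^1_0(\Om_i)$ be nonzero with
$0\le\psi_i\le1$. Let $m=\|\psi_0\|^2$, and suppose that $a\ge1$ and
$\varepsilon>0$ satisfy
\[
\|\nabla\psi_0\|^2\le a\|\psi_0\|^2,\qquad
\|\nabla\psi_1\|^2\le\varepsilon\|\psi_1\|^2,\qquad
\delta:=\varepsilon^\theta a^{1-\theta}m^{-(1-s)}\le c_0 .
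\]
Then $\Td(\Om_s+B_\rho)\ge c/\log^2(3+1/\rho)$ for every $\rho>0$.
\end{proposition}

\begin{proof}
We construct a random variable $\Psi$ as in Lemma~\ref{lem:glue}. Put
\[
k=\frac{1-s}s,\qquad q=\frac1{1-\theta},\qquad r=\frac4{2+s}>1 .
\]
By \eqref{eq:theta}, $k(q-1)=s/(2+s)$ and $(r-1)/q=1-s$.

\emph{The test function on $\Om_1$.} For small $c_0$ we have
$\varepsilon\le\frac12$. The function $f=\psi_1/\int\psi_1$ satisfies
$\|f\|^2-1\le\|\nabla f\|^2\le\varepsilon\|f\|^2$, so $\|f\|^2\le2$. By the
Poincar\'e inequality, $\phi=\min\{f,1\}$ therefore satisfies
\begin{equation}\label{eq:phi}
\|1-\phi\|^2\le2\varepsilon,\qquad\|\nabla\phi\|^2\le2\varepsilon .
\end{equation}

\emph{The three processes.} Let $X$ be a standard Brownian motion under a
measure $\Prb_0$, with its usual filtration $(\F_t)$. For $t<1$, set
\[
M_t=H_{1-t}(\psi_0^2)(X_t),\qquad b_t=\nabla\log H_{1-t}(\psi_0^2)(X_t),\qquad
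A_t=\int_0^t|b_{t'}|^2\,dt' .
\]
Then $0<M_t\le1$, $M_0=m$, $dM_t=M_tb_t\cdot dX_t$, and
$M_t\to\psi_0(X_1)^2$ as $t\to1$. The process $D_t=(M_t/m)^2e^{-A_t}$ satisfies
$dD_t=2D_tb_t\cdot dX_t$. Being bounded, it is a martingale with a limit $D_1$
of mean $1$. Let $\Prb=D_1\Prb_0$, and let $\E$ and $\E_0$ be the two
expectations. Since $D_1>0$ almost surely under $\Prb$, we have
$X_1\in\Om_0$ and $A_1<\infty$ almost surely under $\Prb$. Define
\[
W_t=X_t-2\int_0^tb_{t'}\,dt',\qquad Y_t=W_t-2k\int_0^tb_{t'}\,dt' .
\]
By Girsanov's theorem, $W$ is an $(\F_t)$-Brownian motion under $\Prb$, and
\begin{equation}\label{eq:combination}
W=(1-s)X+sY .
\end{equation}

Let $I_t=\int_0^tb\cdot dW$ and $Z_t=\exp(-2kI_t+2k^2A_t)$. The process $1/Z$
is the Girsanov exponential that turns $Y$ into a Brownian motion. Stop it when
$A$ reaches $j$, and let $j\to\infty$. This gives, for every nonnegative Borel
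function $\Gamma$ on paths,
\begin{equation}\label{eq:girsanov}
\E[\Gamma(Y)/Z_1]\le\E\,\Gamma(W).
\end{equation}

\emph{Moments of $Z$.} For $t<1$ we have $\log(M_t/m)=I_t+\frac32A_t$ and
$\log D_t=2I_t+2A_t$. Since $2-2k(q-1)=r$ and $2+2k^2(q-1)=\frac32r$, we obtain
the identity
\begin{equation}\label{eq:identity}
D_tZ_t^{q-1}=(M_t/m)^r .
\end{equation}
Now $M_t^r\le M_t$, and the Cauchy--Schwarz inequality gives
$M_t|b_t|^2\le4H_{1-t}(|\nabla\psi_0|^2)(X_t)$. Multiplying
\eqref{eq:identity} by $1$ or by $|b_t|^2$ and applying $\E_0$, we get
\begin{equation}\label{eq:moments}
\E Z_t^{q-1}\le m^{1-r},\qquad\E\bigl[Z_t^{q-1}|b_t|^2\bigr]\le4a\,m^{1-r}.
\end{equation}
The first bound extends to $t=1$ by Fatou's lemma.

\emph{Truncation.} Define $\Lambda$ by $\Lambda^q=am^{1-r}/\varepsilon$. Then
\[
\Lambda\varepsilon=\Lambda^{1-q}am^{1-r}=\delta .
\]
Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on
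$[0,\infty)$, and let $\chi_t=\chi(\log(Z_t/\Lambda))$. By \eqref{eq:moments}
and $a\ge1$,
\begin{equation}\label{eq:chi1}
\|1-\chi_1\|^2\le\Prb(Z_1\ge\Lambda/e)\le C\delta .
\end{equation}
It\^o's formula gives
$d\chi_t=-2k\chi'\,b_t\cdot dW_t+2k^2(\chi'+\chi'')|b_t|^2dt$, and $\chi'$,
$\chi''$ vanish unless $Z_t\ge\Lambda/e$. Apply It\^o's formula to the bounded
process $(\chi_t-\chi_{1-v})^2$, $t\ge1-v$, and use \eqref{eq:moments}:
\begin{equation}\label{eq:chi2}
\|\chi_1-\chi_{1-v}\|^2
\le C\int_{1-v}^1\E\bigl[|b_t|^2;Z_t\ge\Lambda/e\bigr]\,dt\le C\delta v .
\end{equation}

\emph{Conclusion.} Let $\Psi=\chi_1\phi(Y_1)$. Almost surely, if $\Psi\ne0$,
then $X_1\in\Om_0$ and $Y_1\in\Om_1$, so $W_1\in\Om_s$ by
\eqref{eq:combination}. Since $\chi_1^2\le\Lambda/Z_1$, the estimates
\eqref{eq:girsanov}, \eqref{eq:phi} and \eqref{eq:poincare} give
\[
\|\chi_1(1-\phi(Y_1))\|^2\le2\delta,\qquad
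\bigl\|\chi_1\bigl(\phi(Y_1)-H_v\phi(Y_{1-v})\bigr)\bigr\|^2\le2\delta v .
\]
Combining these with \eqref{eq:chi1} and \eqref{eq:chi2}, we find
\[
\|1-\Psi\|^2\le C\delta,\qquad
\|\Psi-\chi_{1-v}H_v\phi(Y_{1-v})\|^2\le C\delta v .
\]
The variable $\chi_{1-v}H_v\phi(Y_{1-v})$ is $\F_{1-v}$-measurable. Hence
Lemma~\ref{lem:glue} applies when $c_0$ is small.
\end{proof}

\section{The choice of scale and the lower bound}\label{sec:scale}

We first combine the results of Section~\ref{sec:coupling} into a
dimension-free inequality in which the two domains enter at different times
$t_0\le t_1$. Compared with the geometric mean, it loses the factor
$(t_0/t_1)^{s-\theta}$. We then show that the longer-lived domain has enough
room to raise $t_0/t_1$ to the order $n^{-1/2}$.

\subsection{An inequality with two times}

\begin{proposition}\label{prop:twotimes}
Let $\Om_0,\Om_1$ be convex domains, $0<t_0\le t_1\le1$, $0<\rho^2\le t_1$, and
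$J=\log(3t_1/\rho^2)$. Suppose that $\psi_1\in H^1_0(\Om_1)$ satisfies
$0\le\psi_1\le1$, $\|\psi_1\|^2=m_1>0$ and $\|\nabla\psi_1\|^2\le m_1/t_1$.
Then
\[
\Td(\Om_s+B_\rho)\ge
cJ^{-C}\,Q_{\Om_0}(t_0)^{1-s}\,m_1^s\;t_0^{1-\theta}t_1^\theta .
\]
\end{proposition}

\begin{proof}
Let $\kappa=(1-\theta)/(1-s)\in(1,3)$, and fix the constants
\[
C_1=\frac6{(1-s)(1-\theta)},\qquad C_2=\frac{200C_1}{c_0},\qquad C_3=16C_2 .
\]

\emph{Reductions.} The right side depends on $t_0$ only through
$t_0^\kappa Q_{\Om_0}(t_0)$. Since $Q_{\Om_0}$ decreases, multiplying $t_0$ by
$(C_3J)^{-1/\theta}$ costs at most a factor $CJ^C$. We may therefore assume
that $t_0$ maximizes $t^\kappa Q_{\Om_0}(t)$ over
$0<t\le t_1(C_3J)^{-1/\theta}$. Put $m_0=Q_{\Om_0}(t_0)$ and
$\tau=t_0^{1-\theta}t_1^\theta$, so that $\tau\ge C_3Jt_0$. By
Lemma~\ref{lem:heat} there is a log-concave function $\psi_0$ satisfying
\eqref{eq:profile} for $\Om_0$, $m_0$ and $t_0$.

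The function $\phi=(1-\dist(\cdot,\Om_s)/\rho)_+^2$ has
$|\nabla\phi|^2+\phi^2\le5\rho^{-2}\phi$. Hence
\[
\Td(\Om_s+B_\rho)\ge\tfrac15\rho^2\gamma(\Om_s)
\ge\tfrac15\rho^2m_0^{1-s}m_1^s .
\]
This proves the claim if $\tau\le\rho^2$. So assume $\tau>\rho^2$, which
implies $\log(t_1/t_0)\le J/(1-\theta)$.

\emph{The scale.} Let $t_*=\tau/(C_2J)$ and $v_0=t_0/64$, so that
$v_0/t_*\le2^{-10}$. For $v_0\le v\le t_*$, set
\[
\mu(v)=(v/t_*)^{1/(1-s)},\qquad M_v=H_v(\psi_0^2),\qquad
P(v)=\int\min\{M_v,\mu(v)\}\,d\gamma_{1-v}.
\]
The function $P$ is continuous, and $P(t_*)=m_0$. By \eqref{eq:poincare},
\[
\min\{M_v,\mu(v)\}\le\sqrt{\mu(v)}\,H_v\psi_0+vH_v(|\nabla\psi_0|^2).
\]
Since $\mu(v_0)\le2^{-10}$, \eqref{eq:profile} gives
$P(v_0)\le\frac14m_0+\frac14m_0$. Fix $v\in[v_0,t_*)$ with
$P(v)=\frac12m_0$, and write $\mu=\mu(v)=e^{-\ell}$. Then
\[
0<\ell\le\frac{\log(64t_1/t_0)}{1-s}\le C_1J .
\]

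Since $M_v$ is log-concave, so is $h(z)=e^{-z}\gamma_{1-v}(M_v>e^{-z})$. By the
layer-cake formula, $\int_0^\ell h\,dz=\int_\ell^\infty h\,dz=\frac12m_0$.
Choose $z_0\in(0,\ell)$ with $h(z_0)\ge m_0/(2\ell)$. If
$h(\ell)\le h(z_0)/e$, log-concavity gives
$h(z)\le h(\ell)e^{-(z-\ell)/\ell}$ for $z\ge\ell$, and so
$\frac12m_0\le\ell h(\ell)$. Otherwise $h(\ell)\ge m_0/(2e\ell)$. In both cases
\begin{equation}\label{eq:levelmass}
\gamma_{1-v}(M_v>\mu)\ge\frac{m_0}{6C_1J\mu}.
\end{equation}

\emph{Good centers.} Define the $\sigma$-compact sets
\[
A_0=\Bigl\{M_v>\mu,\ H_v(|\nabla\psi_0|^2)\le\frac{200C_1J\mu}{t_0}\Bigr\},
\qquad
A_1=\Bigl\{H_v(|\nabla\psi_1|^2)\le\frac2{t_1}H_v(\psi_1^2)\Bigr\}.
\]
By \eqref{eq:levelmass}, \eqref{eq:profile} and Markov's inequality,
$\gamma_{1-v}(A_0)\ge m_0/(12C_1J\mu)$. The $\gamma_{1-v}$-integral of
$H_v(\psi_1^2)$ over $A_1^c$ is at most $\frac12m_1$, and
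$H_v(\psi_1^2)\le1$, so $\gamma_{1-v}(A_1)\ge\frac12m_1$.

Let $y_i\in A_i$. We apply Proposition~\ref{prop:coupling} to the domains
$(\Om_i-y_i)/\sqrt v$ and the functions $\psi_i(y_i+\sqrt v\,\cdot)$, with
\[
m=M_v(y_0)>\mu,\qquad a=\frac{200C_1Jv}{t_0}\ge1,\qquad
\varepsilon=\frac{2v}{t_1}.
\]
Its hypothesis holds because
\[
\varepsilon^\theta a^{1-\theta}\le\frac{200C_1Jv}\tau=c_0\frac v{t_*}
=c_0\mu^{1-s}\le c_0m^{1-s}.
\]
As $v\le t_1$, we obtain $\Td\bigl((\Om_s+B_\rho-y)/\sqrt v\bigr)\ge cJ^{-2}$
for every $y\in(1-s)A_0+sA_1$. Lemma~\ref{lem:local} and the log-concavity of
$\gamma_{1-v}$ now give
\[
\Td(\Om_s+B_\rho)\ge cJ^{-2}v\,\gamma_{1-v}(A_0)^{1-s}\gamma_{1-v}(A_1)^s
\ge cJ^{-3}\,\frac v{\mu^{1-s}}\,m_0^{1-s}m_1^s .
\]
Since $v/\mu^{1-s}=t_*=\tau/(C_2J)$, the proof is complete.
\end{proof}

When $t_0$ is very small, it is better to thicken $\Om_0$ first.

\begin{lemma}\label{lem:thicken}
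For every convex domain $\Om$ and $\rho>0$ there is $t\in(0,\rho^2]$ such that
$t^\kappa Q_{\Om+B_\rho}(t)\ge c\rho^{2\kappa}\gamma(\Om)$ for
$1\le\kappa\le3$.
\end{lemma}

\begin{proof}
Let $\Om^{(0)}=\Om$ and $\Om^{(j)}=\Om+B_{\rho(1-2^{-j})}$. As $\gamma$ is
finite, there is a least $j$ with
$\gamma(\Om^{(j+1)})\le64\gamma(\Om^{(j)})$, and then
$\gamma(\Om^{(j)})\ge64^j\gamma(\Om)$. Put $t=4^{-j-1}\rho^2$ and
$\phi=(1-\dist(\cdot,\Om^{(j)})/\sqrt t)_+$. Then
$t\|\nabla\phi\|^2\le64\|\phi\|^2$, so Lemma~\ref{lem:heat}(b) gives
$Q_{\Om+B_\rho}(t)\ge e^{-64}64^j\gamma(\Om)$. Finally,
$t^\kappa\ge64^{-j-1}\rho^{2\kappa}$.
\end{proof}

\begin{corollary}\label{cor:twotimes}
Under the hypotheses of Proposition~\ref{prop:twotimes},
\[
\Td(\Om_s+B_{2\rho})\ge cJ^{-C}\Bigl(\frac{\rho^2}{t_1}\Bigr)^{s-\theta}
\bigl(t_0Q_{\Om_0}(t_0)\bigr)^{1-s}(t_1m_1)^s .
\]
\end{corollary}

\begin{proof}
If $t_0\ge\rho^2$, this follows from the proposition, since
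$t_0^{1-\theta}t_1^\theta=(t_0/t_1)^{s-\theta}t_0^{1-s}t_1^s$. If
$t_0<\rho^2$, apply the proposition to $\Om_0+B_\rho$ and the time $t$ of
Lemma~\ref{lem:thicken}. With $\kappa=(1-\theta)/(1-s)$,
\[
t^{1-\theta}Q_{\Om_0+B_\rho}(t)^{1-s}\ge c\rho^{2(1-\theta)}\gamma(\Om_0)^{1-s}
\ge c\rho^{2(s-\theta)}\bigl(t_0Q_{\Om_0}(t_0)\bigr)^{1-s}.\qedhere
\]
\end{proof}

\subsection{Where the dimension enters}
Let $T^*(\Om)=\max_{0<t\le1}tQ_\Om(t)$. The next lemma says that a single time
accounts for $\Td$, up to a logarithm.

\begin{lemma}\label{lem:onetime}
Every convex domain $\Om\subset\R^n$ satisfies
$\Td(\Om)\le C\log(3n)\,T^*(\Om)$.
\end{lemma}

\begin{proof}
Let $d=\min\{1,\dist(\cdot,\Om^c)\}$, which is concave on $\Om$, and let
$\delta=\gamma(\Om)^{-1}\int d$. Using $d$ as a test function gives
$\delta^2\gamma(\Om)\le2\Td$. The function $z\mapsto\gamma(d>z)$ is log-concave
on $[0,\infty)$, and at $z=e\delta$ it is at most $\gamma(\Om)/e$. Hence
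$\gamma(d>z)\le\gamma(\Om)e^{-z/(e\delta)}$ for $z\ge e\delta$, and
\[
\int d^4\le C\delta^4\gamma(\Om)\le C\delta^2\Td .
\]
Hardy's inequality for convex domains \cite{MMP98} states that
$\int_\Om w^2\dist(\cdot,\Om^c)^{-2}dx\le4\int_\Om|\nabla w|^2dx$ for
$w\in H^1_0(\Om)$. For $w=(2\pi)^{-n/4}e^{-|x|^2/4}\tilde u$, integration by
parts gives
$\int|\nabla w|^2dx=\|\nabla\tilde u\|^2+\int(\frac n2-\frac{|x|^2}4)\tilde u^2$.
Therefore
\[
\int_\Om\tilde u^2d^{-2}\le4\|\nabla\tilde u\|^2+(2n+1)\|\tilde u\|^2\le4n\Td .
\]

Let $b>0$ and $f=e^{-b}S_b$. Then $0\le f\le1$ and
$\int f=e^{-b}Q_\Om(b)\le\Td/b$. By the semigroup property and H\"older's
inequality,
\[
\int_b^\infty e^{-t}Q_\Om\,dt=\int\tilde uf
\le(4n\Td)^{1/2}\Bigl(\int d^4\Bigr)^{1/4}\Bigl(\int f\Bigr)^{1/4}
\le C\sqrt n\,\Bigl(\frac{\delta^2}b\Bigr)^{1/4}\Td .
\]
This is at most $\frac14\Td$ for $b=C'n^2\delta^2$, with $C'$ a large absolute
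constant. The integral of $e^{-t}Q_\Om$ over $(0,\delta^2/8)$ is at most
$\delta^2\gamma(\Om)/8\le\frac14\Td$. On the remaining interval we use
$e^{-t}Q_\Om(t)\le T^*/t$, which holds for all $t>0$. This gives
$\frac12\Td\le T^*\log(8C'n^2)$.
\end{proof}

The power of $n$ has a simple source. In $\R^n$, changing the variance of a
Gaussian measure by a factor $1+n^{-1/2}$ changes its density by a bounded
factor on the bulk of the measure.

\begin{lemma}[Inner margin]\label{lem:margin}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let
$\Om\subset\R^n$ be a convex domain, and let $\psi$ satisfy \eqref{eq:profile}
with $m>0$ and $0<t\le1$. Set $\rho^2=c_1t/\sqrt n$ and
$\Om'=\{x:\dist(x,\Om^c)>\rho\}$. Then there is $\psi'\in H^1_0(\Om')$ with
\[
0\le\psi'\le1,\qquad\|\psi'\|^2\ge c_1m,\qquad
\|\nabla\psi'\|^2\le\frac{\|\psi'\|^2}{c_1t}.
\]
\end{lemma}

\begin{proof}
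All constants in this proof are absolute and independent of $c_1$. Let
$E=\{\psi\ge\frac1{16}\}$. Since $m\le\frac1{16}\int\psi+\gamma(E)$, we have
$\gamma(E)\ge\frac12m$. Let $w(x)=|x|-\sqrt n$. Gaussian concentration gives
$\int e^{w^2/4}\le C$. By the variational formula for entropy and the
logarithmic Sobolev inequality
$\operatorname{Ent}_\gamma(\psi^2)\le2\|\nabla\psi\|^2$ \cite{BGL14},
\[
\tfrac14\int w^2\psi^2\le\operatorname{Ent}_\gamma(\psi^2)
+m\log\int e^{w^2/4}\le\frac{Cm}t .
\]
Thus $\gamma(E\cap\{|w|\le D\})\ge\frac14m$ for $D=C/\sqrt t\ge1$ with $C$
large. The function
\[
\phi=\min\{1,16\psi\}\cdot\min\{1,(2-|w|/D)_+\}
\]
satisfies $\gamma(\phi=1)\ge\frac14m$ and $\|\nabla\phi\|^2\le Cm/t$. On its
support, $||x|^2-n|\le C\sqrt n/t$. With $v=\rho^2$, it follows that on this
support
\[
\Bigl|\log\frac{d\gamma_{1+v}}{d\gamma}\Bigr|
=\Bigl|\frac{v(|x|^2-n)}{2(1+v)}
+\frac n2\Bigl(\frac v{1+v}-\log(1+v)\Bigr)\Bigr|\le C .
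\]
Hence $\gamma_{1+v}(\phi=1)\ge cm$ and
$\int|\nabla\phi|^2\,d\gamma_{1+v}\le Cm/t$.

Let $g=H_v\phi$. By Jensen's inequality, $\|\nabla g\|^2\le Cm/t$. If $Y$ and
$V$ are independent with laws $\gamma$ and $\gamma_v$, then
\eqref{eq:poincare} gives $\E(\phi(Y+V)-g(Y))^2\le Cmv/t\le Cc_1m$. So, for
$c_1$ small,
\[
\gamma(g\ge0.95)\ge\gamma_{1+v}(\phi=1)-400Cc_1m\ge cm .
\]
If $y\notin\Om'$, then by convexity $\Om$ lies in a half-space
$\{x:(x-y)\cdot e<\rho\}$ with $|e|=1$. In that case $g(y)$ is at most the
standard normal probability of $(-\infty,1)$, which is less than $0.9$. Thus
$\psi'=\min\{1,20(g-0.9)_+\}$ has compact support in $\Om'$. It satisfies
$\|\psi'\|^2\ge cm$ and $\|\nabla\psi'\|^2\le Cm/t$, which proves the lemma for
$c_1$ small.
\end{proof}

\subsection{Conclusion}

We first prove the inequalities for $\Td$. They hold with the geometric mean,
for all convex domains.

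\begin{theorem}\label{thm:damped}
For all convex domains $\Om_0,\Om_1\subset\R^n$ and $0<\rho\le1$,
\begin{align}
\Td(\Om_s)&\ge c\,(\log3n)^{-C}\,n^{-\omega(s)}\,
\Td(\Om_0)^{1-s}\Td(\Om_1)^s,\label{eq:dampedA}\\
\Td(\Om_s+B_\rho)&\ge c\,(\log(3/\rho))^{-C}\rho^{4\omega(s)}\,
\Td(\Om_0)^{1-s}\Td(\Om_1)^s.\label{eq:dampedB}
\end{align}
\end{theorem}

\begin{proof}
Choose $t_i\in(0,1]$ with $t_iQ_{\Om_i}(t_i)=T^*(\Om_i)$. Both statements are
unchanged if we exchange the domains and replace $s$ by $1-s$, so we may assume
$t_0\le t_1$. Lemmas~\ref{lem:heat}(c) and~\ref{lem:margin}, applied to
$\Om_1$ and $t_1$, give a convex domain $\Om_1'$ and a function $\psi'$ on it.
Here $\Om_1'+B_{\rho_1}\subset\Om_1$ with $\rho_1^2=c_1t_1/\sqrt n$, and so
\[
(1-s)\Om_0+s\Om_1'+B_{s\rho_1}\subset\Om_s .
\]
Apply Corollary~\ref{cor:twotimes} to $\Om_0$, $\Om_1'$ and $\psi'$, with the
times $c_1t_0$, $c_1t_1$ and the radius $s\rho_1/2$. The ratio of the squared
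radius to the larger time is $s^2/(4\sqrt n)$. As
$Q_{\Om_0}(c_1t_0)\ge Q_{\Om_0}(t_0)$, we get
\[
\Td(\Om_s)\ge c\,(\log3n)^{-C}\,n^{-(s-\theta)/2}\,
T^*(\Om_0)^{1-s}T^*(\Om_1)^s .
\]
Lemma~\ref{lem:onetime} and \eqref{eq:theta} now give \eqref{eq:dampedA}.

For \eqref{eq:dampedB}, let $\widehat\Om_i=\Om_i+B_\rho$. Split the integral
for $\Td$ in \eqref{eq:spectral} at $\rho^2$ and at $1$. By
Lemma~\ref{lem:thicken} with $\kappa=1$,
\[
\Td(\Om_i)\le\rho^2\gamma(\Om_i)+\bigl(1+2\log(1/\rho)\bigr)T^*(\Om_i)
\le C\log(3/\rho)\,T^*(\widehat\Om_i).
\]
Now let $t_i$ be the maximizing times for $T^*(\widehat\Om_i)$, and assume
again that $t_0\le t_1$. Apply Corollary~\ref{cor:twotimes} to
$\widehat\Om_0$, $\widehat\Om_1$ and the function given by
Lemma~\ref{lem:heat}(c) on $\widehat\Om_1$, with the times $t_0/16$, $t_1/16$
and the radius $\rho\sqrt{t_1}/4$. This gives
\[
\Td(\Om_s+B_{2\rho})\ge c\,(\log(3/\rho))^{-C}\rho^{2(s-\theta)}\,
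T^*(\widehat\Om_0)^{1-s}T^*(\widehat\Om_1)^s .
\]
Combining the last two displays with \eqref{eq:theta}, and replacing $\rho$ by
$\rho/2$, proves \eqref{eq:dampedB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $M=\min\{T(\Om_0),T(\Om_1)\}$. If $M\ge2$, then Lemmas~\ref{lem:damped}
and~\ref{lem:heat}(a) give $\lambda(\Om_s)\le1/M\le\frac12$, and hence
$T(\Om_s)\ge M/2$. This is stronger than (a) and (b). If $M\le2$, then
Lemma~\ref{lem:damped} gives
$\Td(\Om_i)\ge\frac13\min\{T(\Om_i),1\}\ge M/6$, and (a) and (b) follow from
Theorem~\ref{thm:damped} and $T\ge\Td$. Finally, if
$\gamma(\Om_i)\le\frac12$, then $\lambda(\Om_i)\ge\frac12$ and
$\Td(\Om_i)\ge\frac13T(\Om_i)$, so Theorem~\ref{thm:damped} gives the bounds
with the geometric mean.
\end{proof}

\section{Research process}

This paper was written by a language model, with \cite{NS26b} as its starting
point. The exponent $\omega(s)$ was first obtained from the one-dimensional
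model described in the introduction. The drift in
Proposition~\ref{prop:coupling} was then chosen to match it, through the
identity \eqref{eq:identity}. The proofs rely on no numerical or symbolic
computation. They have not yet been checked by an independent reader.

\end{document}
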